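# Extracting the Hamiltonian of a quantum field theory from snapshots of an unknown state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snapshots of a quantum simulator give access to equal-time one-particle irreducible (1PI) vertices. The usual identification of these vertices with the couplings of the Hamiltonian assumes thermal equilibrium, the classical limit and weak fluctuations. We remove all three assumptions for a scalar field on a ring with a periodic potential of scaling dimension $\Delta<1$. In every state with a finite third moment of the energy, stationary or not, the high-momentum tails of the field correlators determine the potential exactly. For the sine-Gordon model we express the coupling as the limit of a ratio of two correlators. This formula needs only an energy moment of order $3-2\Delta$, and no lower order suffices for any method. We bound the errors due to finite resolution and finite statistics. In an explicit range of moment orders, field snapshots achieve the best rate possible for any quantum measurement.

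---

Quantum simulators realise quantum field theories (QFTs) in regimes that are hard to treat numerically. To verify such a device, one has to infer its Hamiltonian from the data. The typical data are snapshots of one field, such as the relative phase of two tunnel-coupled superfluids [1]. The state is often far from equilibrium and is not known independently.

Zache, Schweigler, Erne, Schmiedmayer and Berges showed how to obtain equal-time 1PI vertices from snapshots [2]. They identified these vertices with the microscopic couplings for a thermal state, in the classical field limit and at tree level. Equal-time vertices have also been measured [3] and calculated [4] out of equilibrium, where they depend strongly on the state.

Later methods also rely on information about the state or its evolution. The field-theory protocol of Ott *et al.* [5] uses either stationarity or energy conservation between different times. In the quantum regime it also requires the conjugate field, and it assumes that the unresolved modes approximately decouple. Rigorous lattice algorithms [6] and classical and operator score matching [7] start from Gibbs states. That the field distribution of the *vacuum* determines the Hamiltonian goes back to Araki [8].

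Here we show that a finite moment of the energy can replace all this information. The modes of high momentum are then almost empty, and their zero-point fluctuations respond to the potential. Snapshots of one field at one time therefore determine the Hamiltonian in the full quantum theory, at any coupling strength. For the sine-Gordon (SG) model we find exactly how many moments are needed. To our knowledge, neither this threshold nor the associated statistical rates were known.

Several ingredients have precedents. State-independent short-distance relations are familiar from Tan's contact [9] and from the operator product expansion [10]. Gubinelli and Meyer used the drift of the Wick-ordered cosine with the resolution to prove that the Euclidean SG measure is singular for $\Delta\ge1$ [11]. We use a related observable for $\Delta<1$ and for general quantum states. Our integration by parts is in the spirit of score matching [12], and our estimates use the pull-through method of constructive QFT [13].

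Section I relates the potential to the correlators and the vertices. Section II treats the SG model and its threshold. Section III deals with finite data, and Section IV concludes. The proofs are given in the appendices.

## I. Extracting the potential from equal-time correlations

We first specify the theories and the admissible states (I A). We then give the relation that determines the potential (I B) and translate it into 1PI vertices (I C).

### A. Fields, states and snapshots

Consider a real field on a ring of length $2\pi$, in the sector without winding, with $\hbar$ and the speed of sound set to one. We expand $\varphi=\sum_{n\in\mathbb Z}q_ne_n$, where $e_0=1/\sqrt{2\pi}$, $e_n=\cos(nx)/\sqrt\pi$ and $e_{-n}=\sin(nx)/\sqrt\pi$ for $n\geq1$. The field $\theta=b\varphi$ is a phase, so $q_0$ lives on a circle. A snapshot of resolution $\Lambda$ yields $\varphi_\Lambda=\sum_{|n|\le\Lambda}q_ne_n$. Resolutions are always powers of two.

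Let $\mu$ be the field distribution of the free vacuum. Under $\mu$ the modes are independent, $q_0$ is uniform, and the other $q_n$ are centred Gaussians of variance $1/(2|n|)$. On $L^2(\mu)$ the free Hamiltonian $\frac12\int{:}\,\Pi^2+(\partial_x\varphi)^2{:}\,dx$ reads

$$H_0=\sum_n\left(-\tfrac12\partial_n^2+|n|\,q_n\partial_n\right),\qquad \partial_n=\partial/\partial q_n. \tag{1}$$

We allow potentials of the form

$$V(\varphi)=\sum_{k=1}^K\left(g_k\cos kb\varphi+\tilde g_k\sin kb\varphi\right),\qquad 0<\Delta=\frac{(Kb)^2}{4\pi}<1. \tag{2}$$

Their size $|g|=\sum_k(|g_k|+|\tilde g_k|)$ is bounded by an arbitrary constant $\bar g$. Wick ordering at resolution $\Lambda$ multiplies the $k$th harmonic by $Z_\Lambda^{k^2}$, where

$$Z_\Lambda=\exp\Big(\frac{b^2}{4\pi}\sum_{n=1}^\Lambda\frac1n\Big).$$

The Hamiltonian is

$$H=H_0+W+E,\qquad W=\lim_{\Lambda\to\infty}\int{:}V(\varphi_\Lambda){:}\,dx. \tag{3}$$

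The limit exists as a quadratic form (Appendix B 1). The constant $E$ sets the ground-state energy to one.

Our only assumption on the state $\rho$ is that a moment

$$m_s=\operatorname{Tr}\rho H^s \tag{4}$$

is finite. Gibbs states and finite superpositions of eigenstates have all moments. Kicks $e^{i\kappa q_n}$ of any strength, with $n\ne0$, keep $m_3$ finite (Appendix B 2). Since $m_s$ is conserved, the assumption persists under time evolution.

From now on, $\langle\cdot\rangle$ denotes an average over snapshots of $\rho$.

### B. Hard modes as a probe of the potential

Let $|\varphi_p|^2=(q_p^2+q_{-p}^2)/2$ be the intensity of the Fourier mode $p>0$. Define the mean curvature of the potential by

$$U_\Lambda=\frac1{2\pi}\int{:}V''(\varphi_\Lambda){:}\,dx .$$

Let $F$ be a real function of finitely many modes. It may be smooth and bounded with bounded gradient, or a polynomial of degree at most two in the non-zero modes.

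**Result 1.** *If $m_3<\infty$, then $\langle FU\rangle=\lim_\Lambda\langle FU_\Lambda\rangle$ exists, and*

$$\lim_{\Lambda\to\infty}\frac1\Lambda\sum_{\Lambda<p\le2\Lambda}\Big|\,2p^2\big\langle F\,(1-2p|\varphi_p|^2)\big\rangle-\langle FU\rangle\Big|=0. \tag{5}$$

*These relations determine $V$. More precisely, consider two potentials of the form (2), each with a state whose $m_3$ is finite. If the two states have the same snapshot distribution, then the potentials are equal.*

The proof is in Appendices B 3–B 5. Equation (5) is linear in the couplings, and its coefficients are limits of snapshot averages. Physically, a hard mode fluctuates as if it had the squared mass $U$ set by the other modes. The choice $F=1$ also gives $b^2$, as the limit of the octave averages of $2p\langle|\theta_p|^2\rangle$.

### C. Irreducible vertices with two hard legs

Suppose in addition that the snapshot distribution is invariant under translations and under $\varphi\to-\varphi$. As in Ref. [2], we leave out the zero mode. With $G_p=\langle|\varphi_p|^2\rangle$ and $0<k<p$, the 1PI vertices are

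$$\Gamma^{(2)}_p=\frac1{G_p},\qquad \Gamma^{(4)}_{p,-p,k,-k}=-2\pi\,\frac{\operatorname{Cov}(|\varphi_p|^2,|\varphi_k|^2)}{G_p^2G_k^2}.$$

Convergence in the mean, as in Eq. (5), implies convergence along a set of momenta of density one. Taking $F=1$ and $F=|\varphi_k|^2$, we find along such a set

$$\Gamma^{(2)}_p=2p+\frac{\langle U\rangle}{p}+o(p^{-1}),\qquad
\Gamma^{(4)}_{p,-p,k,-k}=\frac{2\pi}{p}\,\frac{\operatorname{Cov}(U,|\varphi_k|^2)}{G_k^2}+o(p^{-1}). \tag{6}$$

These are exact quantum counterparts of the tree-level relations of Ref. [2]. At lowest order they reduce to the expansion of $2\sqrt{p^2+V''}$ and to $V''''/p$. All loop corrections to the tails, and all their dependence on the state, are contained in the measurable averages on the right.

## II. Example: the sine-Gordon coupling

For $V=-g\cos b\varphi$, with $\Delta=b^2/4\pi$, one can do better by using the full nonlinear response of the hard modes. Consider the Wick-ordered coherence factor and its change when the resolution is doubled,

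$$O_\Lambda=Z_\Lambda\int\cos\theta_\Lambda\,dx,\qquad D_\Lambda=O_{2\Lambda}-O_\Lambda. \tag{7}$$

Applying the differential operator (1) to the function $D_\Lambda$ gives a second function of the snapshot,

$$T_\Lambda=Y_{2\Lambda}-Y_\Lambda,\qquad
Y_\Lambda=Z_\Lambda\int\Big[(2\Lambda+1)\Delta\cos\theta_\Lambda-(|\partial_x|\theta_\Lambda)\sin\theta_\Lambda\Big]dx. \tag{8}$$

Here $|\partial_x|$ multiplies mode $n$ by $|n|$.

To first order in $g$, the ground state is $1+gH_0^{-1}O$ with $O=\lim O_\Lambda$. This gives $\langle T_\Lambda\rangle\approx2g\langle D_\Lambda^2\rangle$ and motivates the ratio

$$g_\Lambda=\frac{\langle T_\Lambda\rangle}{2\langle D_\Lambda^2\rangle}. \tag{9}$$

Its validity is not restricted to small $g$ or to the ground state. Define

$$s_c=3-2\Delta,\qquad \alpha=\min\left(1,\tfrac32-\Delta\right), \tag{10}$$

except that at $\Delta=\frac12$ we take any fixed $\alpha\in(0,1)$.

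**Result 2.** *Let $s\ge s_c$ and $m_s\le M$. There are constants $C$ and $\Lambda_0$, depending only on $b,\bar g,s,M$, such that for $\Lambda\ge\Lambda_0$*

$$|g_\Lambda-g|\le C\left(|g|\,\Lambda^{-\alpha}+\sqrt{\tau_\Lambda}\;\Lambda^{-(s-s_c)/2}\right). \tag{11}$$

*Here $\tau_\Lambda=\operatorname{Tr}\rho H^s\mathbb 1(H>\Lambda/2)\le M$ tends to zero. In particular, $g_\Lambda\to g$ whenever $m_{s_c}<\infty$.*

The exponent $s_c$ cannot be lowered.

**Result 3.** *Let $0\le s<s_c$. If $m_s$ is finite for one value of $g$, then for the same state it is finite for every $g$. Finiteness of $m_s$ is therefore insufficient to determine $g$, even if $\rho$ is known completely.*

Both results are proved in Appendix C.

A sudden quench illustrates the threshold. Immediately after a jump of $g$, a former Gibbs state still yields the old coupling in Eq. (9). By Result 2, its moment of order $s_c$ in the new Hamiltonian must diverge. By Result 3, all lower moments are finite. Related ultraviolet divergences are known from fast quenches of conformal theories [14].

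## III. Finite data: optimal statistical rates

The coupling is estimated from $N$ independent snapshots in three steps.

1. Choose $\Lambda$ and filter each snapshot to obtain $\theta_\Lambda$ and $\theta_{2\Lambda}$.
2. Evaluate $D_\Lambda$ and $T_\Lambda$ on each snapshot.
3. Form the ratio of sample means $\hat g=\overline{T_\Lambda}/(2\overline{D_\Lambda^2})$ and clip it to $[-\bar g,\bar g]$. If the denominator vanishes, set $\hat g=0$.

No simulation of the theory is involved. The statistical error is at most $C(\Lambda^{s_c}/N)^{1/2}$ (Appendix D 1). Balancing it against Eq. (11) leads to the rate

$$r_N=N^{-(s-s_c)/(2s)}. \tag{12}$$

**Result 4.** *Let $s>s_c$ and $M\ge2^{s+1}$, and consider all pairs $(g,\rho)$ with $|g|\le\bar g$ and $m_s\le M$. There are constants $c,C>0$, depending only on $b,\bar g,s,M$, with the following properties for all large $N$.*

*(a) If $\Lambda$ is within a factor two of $N^{1/s}$, then every pair satisfies*

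$$\big(\mathbb E\,|\hat g-g|^2\big)^{1/2}\le C\left(r_N+|g|N^{-\alpha/s}\right). \tag{13}$$

*(b) Every estimator, based on any joint quantum measurement of $\rho^{\otimes N}$, has root-mean-square error at least $c\,r_N$ for some pair.*

For $s_c<s\le s_c+2\alpha$ the two bounds match. In this range, neither access to the conjugate field nor entangled measurements can improve the rate.

For detecting an interaction the procedure is optimal for every $s>s_c$. By Eq. (13) and Chebyshev's inequality, the test $|\hat g|\ge Ar_N/2$ separates $g=0$ from $|g|\ge Ar_N$ with error probability $O(A^{-2})+o(1)$. By Appendix D 2, a coupling equal to a small multiple of $r_N$ cannot be reliably distinguished from zero.

## IV. Conclusion

Equal-time correlations of a single field determine the Hamiltonian of the theories (2) without assuming equilibrium, classical behaviour or weak coupling. For the SG model a finite energy moment of order $s$ is sufficient exactly when $s\ge3-2\Delta$, and the coupling then follows from Eq. (9).

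The results are analytical and have not been tested on data. The constants are not uniform in the system size, which enters through $\bar g$ and $M$. An experiment must resolve momenta above the energy scale of its state and below the cutoff of its effective theory. This regime differs from that of the measurements in Ref. [2], where the resolved modes are thermally occupied. We leave open the best snapshot rate at fixed $g\neq0$ for $s>s_c+2\alpha$, and a version that assumes only local energy bounds.

## Appendix A: Notation

We write $S_\Lambda=\{n:\Lambda<|n|\le2\Lambda\}$ for an octave, and

$$a_n=\frac{\partial_n}{\sqrt{2|n|}},\qquad \mathcal N_\Lambda=\sum_{n\in S_\Lambda}a_n^\dagger a_n\le\frac{H_0}{\Lambda},\qquad P_\Lambda=\mathbb 1(H\le\Lambda/2).$$

Sums over $\lambda$ run over powers of two. With $\nabla=(\partial_n)_n$, one has $\langle v,H_0w\rangle=\frac12\int\nabla\bar v\cdot\nabla w\,d\mu$. We use the norms

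$$\|\psi\|_r=\|H^{r/2}\psi\|,\qquad \|\psi\|_\pm=\|(1+H/\Lambda)^{\pm1/2}\psi\|,$$

and $\mathcal H_r$ is the space with norm $\|\cdot\|_r$. The symbol $\lesssim$ hides constants that depend only on $b,K,\bar g,s,\alpha$. We set $s_c=3-2\Delta$ for every $K$.

For real $f$ and $j\in\{0,1,2\}$, let $A_\Lambda(f)=\int f\,{:}V^{(j)}(\varphi_\Lambda){:}\,dx$, with limit $A(f)$. In particular, $W_n=A(e_n)$ with $j=1$, and $W_{mn}=A(e_me_n)$ with $j=2$. The bounds on $A$ hold for any function of the form (2), including $\cos b\varphi$.

We argue for pure states. For $\rho=\sum_ip_i|\psi_i\rangle\langle\psi_i|$ one has $m_s=\sum_ip_i\|\psi_i\|_s^2$. Our bounds on expectation values are products of two norms, so they extend to $\rho$ by the Cauchy–Schwarz inequality. Limits extend by dominated convergence.

## Appendix B: Derivations for Section I

### 1. Octave increments and the Hamiltonian

The existence of the SG model for $b^2<4\pi$ is classical [15]. We give a short construction because its estimates are needed later.

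Since $Z_\Lambda^{K^2}\le(e\Lambda)^\Delta$, the Cauchy–Schwarz and Bessel inequalities give the pointwise bound

$$|A_\Lambda(f)|+|\nabla A_\Lambda(f)|\lesssim|g|\,\|f\|_{L^2}\Lambda^\Delta. \tag{B1}$$

By Wick ordering, $D=A_{2\Lambda}(f)-A_\Lambda(f)$ has zero Gaussian mean over the modes in $S_\Lambda$, for any values of the other modes. By (B1), $\sum_{n\in S_\Lambda}(a_nD)^2\le\sigma^2$ with $\sigma\lesssim|g|\|f\|_{L^2}\Lambda^{\Delta-1/2}$.

Following a standard construction in Gaussian analysis [16], define the functions

$$k_n=\int_0^\infty e^{-t}e^{-t\mathcal N_\Lambda}(a_nD)\,dt .$$

The operator $e^{-t\mathcal N_\Lambda}$ is an average (Mehler's formula), so $\sum_nk_n^2\le\sigma^2$ by Jensen's inequality. Moreover, $\sum_na_n^\dagger k_n=\int_0^\infty\mathcal N_\Lambda e^{-t\mathcal N_\Lambda}D\,dt=D$ as functions. Multiplication by $D$ is therefore the operator $\sum_{n\in S_\Lambda}(a_n^\dagger k_n+k_na_n)$. It follows that

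$$|\langle v,Dw\rangle|\le\sigma\left(\|\mathcal N_\Lambda^{1/2}v\|\|w\|+\|v\|\|\mathcal N_\Lambda^{1/2}w\|\right), \tag{B2}$$

$$|\langle w,JDw\rangle|\le2\sigma\,\|Jw\|\,\|\mathcal N_\Lambda^{1/2}w\|. \tag{B3}$$

In (B3), $J$ is any bounded real function that does not depend on the modes in $S_\Lambda$.

We sum (B2) over the octaves $\lambda\ge\Lambda$, using $\mathcal N_\lambda\le H_0/\lambda$ and $\Delta<1$. This shows that $A(f)$ exists as a form, and that

$$|\langle v,(A-A_\Lambda)(f)\,w\rangle|\lesssim|g|\|f\|_{L^2}\Lambda^{\Delta-1}\left(\|H_0^{1/2}v\|\|w\|+\|v\|\|H_0^{1/2}w\|\right). \tag{B4}$$

Thus $W$ has relative form bound zero. By the KLMN theorem [17], a symmetric form with relative bound below one defines a self-adjoint sum with unchanged form domain. Since $H\geq1$, we obtain $|E|\lesssim1$ and

$$H_0+1\lesssim H\lesssim H_0+1. \tag{B5}$$

In particular, $P_\Lambda$ has finite rank, $e^{-tH}$ is trace class, and $A(f)$ maps $\mathcal H_1$ boundedly to $\mathcal H_{-1}$.

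We also have

$$\|A(f)w\|_-\lesssim|g|\|f\|_{L^2}\Lambda^\Delta\|w\|_+,\qquad
\Big(\sum_{m\in S_\Lambda}\|A(fe_m)w\|_-^2\Big)^{1/2}\lesssim|g|\|f\|_\infty\Lambda^\Delta\|w\|_+. \tag{B6}$$

For the part $A_\Lambda$, these bounds follow from (B1) and from Bessel's inequality in $m$. For the part $A-A_\Lambda$, Eq. (B4) gives a factor $\Lambda^{\Delta-1/2}$ for each term, and the sum has $2\Lambda$ terms.

### 2. Occupation of the hard modes

The following pull-through identities hold in $\mathcal H_{-1}$, for $w\in\mathcal H_2$ and $w\in\mathcal H_4$ respectively:

$$(H+|n|)\,\partial_nw=\partial_nHw-W_nw, \tag{B7}$$

$$(H+|m|+|n|)\,\partial_m\partial_nw=\partial_m\partial_nHw-W_m\partial_nw-W_n\partial_mw-W_{mn}w. \tag{B8}$$

To justify them, let $H^{(\lambda)}$ be the operator (3) with the interaction cut off at $\lambda$. This interaction is smooth with bounded derivatives, so for $H^{(\lambda)}$ both identities follow from Leibniz' rule. By (B4), the interaction and its derivatives converge in norm as maps $\mathcal H_1\to\mathcal H_{-1}$. The resolvents then converge as maps $\mathcal H_{-1}\to\mathcal H_1$.

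Apply the cutoff version of (B7) to $w_\lambda=(H^{(\lambda)})^{-1}Hw$. It shows that $\partial_nw_\lambda\to\partial_nw$ in $\mathcal H_1$, which proves (B7). For $w_\lambda=(H^{(\lambda)})^{-2}H^2w$, the vectors $w_\lambda$, $\partial_nw_\lambda$ and $\partial_nH^{(\lambda)}w_\lambda$ therefore all converge in $\mathcal H_1$. This proves (B8).

Since $\partial_n\partial_n^\dagger\le2(H_0+|n|)$, Eq. (B7) implies, uniformly in $n$,

$$\|\partial_nw\|_1\lesssim\|w\|_2. \tag{B9}$$

For $n\ne0$, the same approximation gives $Hq_nw=q_nHw+(|n|q_n-\partial_n)w$. The operator $q_n$ maps $\mathcal H_1\to\mathcal H_0$ and $\mathcal H_0\to\mathcal H_{-1}$. Hence it also maps $\mathcal H_2\to\mathcal H_1$ and $\mathcal H_3\to\mathcal H_2$. Bounded functions with bounded gradient preserve $\mathcal H_1$ by (B5). Every $F$ allowed in Result 1 therefore maps $\mathcal H_3$ boundedly to $\mathcal H_1$, and $\langle FU\rangle$ exists by (B4). Kicks preserve $\mathcal H_3$ because

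$$He^{i\kappa q_n}=e^{i\kappa q_n}\left[H+\kappa^2/2+i\kappa(|n|q_n-\partial_n)\right].$$

The central estimate is that, for $u\in\operatorname{Ran}P_\Lambda$,

$$\Big(\sum_{n\in S_\Lambda}\|a_nu\|_+^2\Big)^{1/2}\lesssim\eta\,\|u\|,\qquad\eta=|g|\Lambda^{\Delta-3/2}. \tag{B10}$$

Let $X$ be the supremum of the left side over unit vectors in $\operatorname{Ran}P_\Lambda$. It is finite by (B9). For $n\in S_\Lambda$ we have $\|(H+|n|)^{-1}w\|_+\le\|w\|_-/\Lambda$. Also, $Hu\in\operatorname{Ran}P_\Lambda$ and $\|Hu\|\le\Lambda\|u\|/2$. Equations (B7) and (B6) now give $X\le X/2+C|g|\Lambda^{\Delta-3/2}$, which is (B10).

For $v=(1-P_\Lambda)\psi$ and $s\ge1$, Eq. (B5) and the spectral theorem give

$$\|\mathcal N_\Lambda^{1/2}v\|\lesssim\|v\|_+\lesssim\Lambda^{-s/2}\|v\|_s. \tag{B11}$$

Combining the last two bounds, we find for any $\psi\in\mathcal H_{s_c}$

$$\|\mathcal N_\Lambda^{1/2}\psi\|\lesssim\Lambda^{\Delta-3/2}\|\psi\|_{s_c}. \tag{B12}$$

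### 3. The tail relation, Eq. (5)

Put $R_p=a_p^2+a_{-p}^2+U/(2p^2)$ and $\chi=F\psi\in\mathcal H_1$. If $p$ exceeds the momenta in $F$, then

$$\langle F(2p|\varphi_p|^2-1)\rangle+\frac{\langle FU\rangle}{2p^2}
=\operatorname{Re}\langle\chi,R_p\psi\rangle+\sum_{n=\pm p}\langle a_n\chi,a_n\psi\rangle. \tag{B13}$$

We must show that the modulus of (B13), summed over $\Lambda<p\le2\Lambda$, is $o(1/\Lambda)$. By (B12), the last term contributes $\lesssim\Lambda^{\Delta-2}\|\chi\|_1\|\psi\|_3$, which suffices.

For the first term, split $\psi=u+v$ with $u=P_\Lambda\psi$. By (B11),

$$\sum_p|\langle\chi,R_pv\rangle|\lesssim\|(\mathcal N_\Lambda+2\Lambda)^{1/2}\chi\|\,\|\mathcal N_\Lambda^{1/2}v\|+\frac{\|\chi\|_1\|v\|_1}{\Lambda}\lesssim\frac{\|\chi\|_1\|v\|_3}{\Lambda}.$$

This is $o(1/\Lambda)$, because $\|v\|_3\to0$.

For $u$, note that $e_p^2+e_{-p}^2=1/\pi$, so $W_{pp}+W_{-p,-p}=2U$. Equation (B8) becomes

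$$(H+2p)R_pu=R_pHu+\frac{HU-UH}{2p^2}\,u-\sqrt{\frac2p}\sum_{n=\pm p}W_na_nu .$$

Pairing with $\chi'=(H+3\Lambda)^{-1}\chi\in\mathcal H_3$ yields

$$\begin{aligned}\langle\chi,R_pu\rangle={}&(3\Lambda-2p)\langle\chi',R_pu\rangle+\langle\chi',R_pHu\rangle\\
&+\frac{\langle H\chi',Uu\rangle-\langle\chi',UHu\rangle}{2p^2}-\sqrt{\frac2p}\sum_{n=\pm p}\langle W_n\chi',a_nu\rangle .\end{aligned} \tag{B14}$$

For $r=1,3$, let $X_r$ be the best constant in $\sum_p|\langle\chi,R_pu\rangle|\le X_r\|\chi\|_r\|u\|_3$, taken over all $\chi\in\mathcal H_r$ and $u\in\operatorname{Ran}P_\Lambda$. It is finite. The terms of (B14) contribute to it as follows.

- The first two contribute at most $X_r/3$ and $X_r/6$, since $|3\Lambda-2p|\le\Lambda$.
- The third contributes $\lesssim\Lambda^{-1-(r-1)/2}$, since $\|H\chi'\|_1\le\Lambda^{-(r-1)/2}\|\chi\|_r$ and $\|\chi'\|_1\le\|\chi\|_1/\Lambda$.
- The fourth contributes $\lesssim\Lambda^{2\Delta-3}$, by (B6), (B10) and $\|\chi'\|_+\le\|\chi\|/\Lambda$.

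Hence

$$\Lambda X_r\lesssim\Lambda^{-(r-1)/2}+\Lambda^{2\Delta-2}.$$

The case $r=3$ gives $\Lambda\sum_p|\langle\chi,R_pu\rangle|\to0$ for $\chi\in\mathcal H_3$. The case $r=1$ gives a uniform bound, which extends this limit to all $\chi\in\mathcal H_1$ by density. This proves Eq. (5).

### 4. The size of an increment

Consider one harmonic $\cos\vartheta$, with $\vartheta=kb\varphi+\text{const}$ and dimension $\delta=(kb)^2/4\pi\le\Delta$. Let $D$ be the increment of $\int{:}\cos\vartheta_\Lambda{:}\,dx$ from $\Lambda$ to $2\Lambda$. We claim that

$$\Lambda^{2\delta-1}\left(c\|\psi\|^2-\epsilon_\Lambda\|\psi\|_{s_c}^2\right)\le\|D\psi\|^2\lesssim\Lambda^{2\delta-1}\|\psi\|_1^2, \tag{B15}$$

where $c>0$ and $\epsilon_\Lambda\to0$ do not depend on $\psi$.

Let $Q$ project onto the vacuum of the modes in $S_\Lambda$. Then $1-Q\le\mathcal N_\Lambda$, so $\|D(1-Q)\psi\|\lesssim\Lambda^\delta\|\mathcal N_\Lambda^{1/2}\psi\|$. This is $\lesssim\Lambda^{\delta-1/2}\|\psi\|_1$. By (B12) it is also $\lesssim\Lambda^{\delta-1/2}\Lambda^{\Delta-1}\|\psi\|_{s_c}$.

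It remains to estimate $\|DQ\psi\|^2=\int\Sigma\,|Q\psi|^2d\mu$, where $\Sigma$ is the Gaussian variance of $D$ over the modes in $S_\Lambda$. The Gaussian Poincaré inequality and (B1) give $\Sigma\lesssim\Lambda^{2\delta-1}$. This proves the upper bound.

For the lower bound, Gaussian integration gives

$$\Sigma=Z_\Lambda^{2k^2}\iint\Big[\cos\vartheta_\Lambda(x)\cos\vartheta_\Lambda(y)\,(\cosh\gamma-1)+\sin\vartheta_\Lambda(x)\sin\vartheta_\Lambda(y)\,\sinh\gamma\Big]dx\,dy,$$

where $\gamma=\delta\sum_{n\in S_\Lambda}e^{in(x-y)}/|n|$. All powers of $\gamma$ have non-negative Fourier coefficients.

The fourfold and fivefold convolutions of the indicator of $\{1<|t|\le2\}$ are continuous and positive on $[-2,2]$. By Riemann sums, the Fourier coefficients of $\gamma^4$ and $\gamma^5$ at $|n|\le2\Lambda$ are at least $c/\Lambda$ for large $\Lambda$. The same then holds for $\cosh\gamma-1$ and $\sinh\gamma$.

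The functions $\cos\vartheta_\Lambda$ and $\sin\vartheta_\Lambda$ have total squared norm $2\pi$. Momenta above $2\Lambda$ carry at most $\|\partial_x\vartheta_\Lambda\|_{L^2}^2/(4\Lambda^2)$ of it. Since $Z_\Lambda^{k^2}\ge\Lambda^\delta$,

$$\Sigma\ge c\Lambda^{2\delta-1}\Big(2\pi-\frac{\|\partial_x\vartheta_\Lambda\|^2_{L^2}}{4\Lambda^2}\Big).$$

Finally, $\|\partial_x\vartheta_\Lambda\|_{L^2}^2=4\pi\delta\sum_{|n|\le\Lambda}n^2q_n^2$, and as quadratic forms

$$\sum_{|n|\le\Lambda}n^2q_n^2\le2H_0+\Lambda(\Lambda+1). \tag{B16}$$

Because $\delta<1$ and $Q$ commutes with $H_0$, we obtain $\|DQ\psi\|^2\ge c\Lambda^{2\delta-1}(\pi\|\psi\|^2-C\|\psi\|_1^2/\Lambda)$. The inequality $\|D\psi\|^2\ge\frac12\|DQ\psi\|^2-\|D(1-Q)\psi\|^2$ completes the proof of (B15).

### 5. Uniqueness of the potential

Suppose that two different potentials have states with finite $m_3$ and the same snapshot distribution. Let $U'$ be the mean curvature of their difference, and let $\delta$ be the dimension of its highest harmonic. Equation (5) implies $\langle FU'\rangle=0$ for every admissible $F$.

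Choose $F=U'_{2\Lambda}-U'_\Lambda$. By (B15) the highest harmonic dominates, so $\langle F^2\rangle\ge c\Lambda^{2\delta-1}$ for large $\Lambda$. On the other hand,

$$\langle FU'\rangle-\langle F^2\rangle=\langle U'_\Lambda F\rangle+\sum_{\lambda\ge2\Lambda}\langle F\,(U'_{2\lambda}-U'_\lambda)\rangle .$$

By (B1), (B3) and (B12), the modulus of the right side is at most

$$C\Lambda^\delta\sum_{\lambda\ge\Lambda}\lambda^{\delta+\Delta-2}=o(\Lambda^{2\delta-1}).$$

Thus $\langle FU'\rangle>0$ for large $\Lambda$, a contradiction. This completes the proof of Result 1.

## Appendix C: Derivations for Section II

### 1. The error bound, Eq. (11)

Write $D=D_\Lambda$, $T=T_\Lambda$ and $\mathcal N=\mathcal N_\Lambda$. Set

$$\sigma=\Lambda^{\Delta-1/2},\qquad\zeta=\sum_{\lambda\le\Lambda}\lambda^{\Delta-1/2}\lesssim\Lambda^{1-\alpha}.$$

Since $T=H_0D$, integration by parts gives, for $v,w\in\mathcal H_1$,

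$$\langle v,Tw\rangle=\frac12\int\nabla D\cdot\nabla(\bar vw)\,d\mu. \tag{C1}$$

Let $u=P_\Lambda\psi$. Expanding $\operatorname{Re}\langle Du,Hu\rangle$ with $W=-gO$ and using (C1), we obtain the exact identity

$$\tfrac12\langle u,Tu\rangle-g\|Du\|^2=\operatorname{Re}\langle Du,(H-E)u\rangle+g\operatorname{Re}\langle Du,(O-D)u\rangle-\tfrac12\sum_n\langle\partial_nu,D\,\partial_nu\rangle. \tag{C2}$$

We show that each term on the right has modulus $\lesssim\sigma\eta\zeta\|u\|_{s_c}^2$.

*First term.* By (B2) and (B10), it is $\lesssim\sigma\eta\|u\|\|Hu\|$. The spectral theorem gives $\|Hu\|\le\max(1,\Lambda^{\Delta-1/2})\|u\|_{s_c}\le\zeta\|u\|_{s_c}$.

*Second term.* We have $O-D=O_\Lambda+\sum_{\lambda\ge2\Lambda}D_\lambda$. Since $u\in\operatorname{Ran}P_\lambda$ for all $\lambda\ge\Lambda$, Eqs. (B3) and (B10) bound the term by a constant times

$$\sigma\eta\|u\|\|O_\Lambda u\|+|g|\sum_{\lambda\ge2\Lambda}\lambda^{2\Delta-2}\|u\|\|Du\|\lesssim\sigma\eta\|u\|\left(\|O_\Lambda u\|+\|Du\|\right).$$

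Summing the upper bound in (B15) over octaves gives $\|O_\Lambda u\|+\|Du\|\lesssim\zeta\|u\|_1$.

*Third term.* By (B2), it is $\lesssim\sigma\sum_n\|\partial_nu\|\|\mathcal N^{1/2}\partial_nu\|$. Equations (B12) and (B10) give

$$\sum_{|n|>\Lambda}\|\partial_nu\|^2\lesssim\Lambda^{2\Delta-2}\|u\|_{s_c}^2,\qquad
\sum_n\|\mathcal N^{1/2}\partial_nu\|^2=2\sum_{m\in S_\Lambda}\|H_0^{1/2}a_mu\|^2\lesssim\Lambda\eta^2\|u\|^2 .$$

The modes $|n|>\Lambda$ therefore contribute $\lesssim\sigma\eta\Lambda^{\Delta-1/2}\|u\|_{s_c}^2$, as required.

For the other modes, (B12) and the Cauchy–Schwarz inequality in each octave give $\sum_{|n|\le\Lambda}\|\partial_nu\|\lesssim\zeta\|u\|_{s_c}$. It remains to prove, uniformly in $|n|\le\Lambda$, that

$$\|\mathcal N^{1/2}\partial_nu\|\lesssim\eta\|u\|_1. \tag{C3}$$

For $m\in S_\Lambda$, Eq. (B8) implies

$$\Lambda\|a_m\partial_nu\|\le\|a_m\partial_nHu\|+\|W_na_mu\|_-+\Lambda^{-1/2}\left(\|W_m\partial_nu\|_-+\|W_{mn}u\|_-\right).$$

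By (B9), $\|\partial_nu\|_+\lesssim\|u\|_1+\Lambda^{-1/2}\|u\|_2\lesssim\|u\|_1$. Let $X$ be the supremum of $\|\mathcal N^{1/2}\partial_nu\|/\|u\|_1$ over $\operatorname{Ran}P_\Lambda$. Taking the $\ell^2$ norm in $m$ and using (B6) and (B10), we find

$$X\le X/2+C\Lambda^{\Delta-1}\eta+C\eta .$$

This proves (C3).

Since $\sigma\eta\zeta\lesssim|g|\Lambda^{2\Delta-1-\alpha}$, Eq. (C2) gives

$$|\langle u,(T-2gD^2)u\rangle|\lesssim|g|\Lambda^{2\Delta-1-\alpha}\|\psi\|_{s_c}^2. \tag{C4}$$

We now restore $v=\psi-u$. By (C1) and (B1), $|\langle v,Tw\rangle|\lesssim\Lambda^{\Delta+1/2}\|v\|_+\|w\|_+$. By (B1) and (B15), $|\langle v,D^2w\rangle|\lesssim\Lambda^{2\Delta-1/2}\|v\|\|w\|_1$. With (B11), replacing $u$ by $\psi$ therefore changes the left side of (C4) by at most a constant times

$$\Lambda^{\Delta+1/2-s/2}\|v\|_s\|\psi\|_1=\Lambda^{2\Delta-1-(s-s_c)/2}\|v\|_s\|\psi\|_1 .$$

Averaging over the mixture turns $\|v\|_s^2$ into $\tau_\Lambda$. By (B15), $\langle D^2\rangle\ge c\Lambda^{2\Delta-1}$ for $\Lambda\ge\Lambda_0$. Division by $2\langle D^2\rangle$ proves Result 2.

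### 2. Moments below the threshold

Let $H'=H-\varepsilon O+(E'-E)$ be the Hamiltonian with coupling $g+\varepsilon$. We may take $\bar g$ large enough to cover both couplings. Since $O$ is form-bounded, the variational principle gives $|E'-E|\lesssim|\varepsilon|$.

By (B5), interpolation and duality, $H$ and $H'$ define equivalent norms $\|\cdot\|_r$ for $|r|\le1$. This settles $s\le1$.

For $1<s<s_c$, Eqs. (B1) and (B4) give

$$\|O_\lambda\psi\|_1\lesssim\lambda^\Delta\|\psi\|_1,\qquad\|(O-O_\lambda)\psi\|_{-1}\lesssim\lambda^{\Delta-1}\|\psi\|_1. \tag{C5}$$

The increment $D_\lambda$ obeys both bounds. Interpolating between them yields $\|D_\lambda\psi\|_{s-2}\lesssim\lambda^{(s-s_c)/2}\|\psi\|_1$, which is summable over $\lambda$. Hence $\|O\psi\|_{s-2}\lesssim\|\psi\|_1$. As $|s-2|<1$,

$$\|H'^{\,s/2}\psi\|\lesssim\|H'\psi\|_{s-2}\lesssim\|\psi\|_s .$$

This proves Result 3.

## Appendix D: Derivations for Section III

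### 1. The statistical error, Eq. (13)

Let $\xi=\Lambda+(\sum_{|n|\le2\Lambda}n^2q_n^2)^{1/2}$. Differentiating Eq. (8) and using Bessel's inequality gives $|T|+|\nabla T|\lesssim\Lambda^\Delta\xi$. By (B16), $\|\xi\psi\|\lesssim\Lambda\|\psi\|_1$.

Apply (C1) with $v=T\psi$ and $w=\psi$, for $\psi$ a finite combination of eigenvectors of $H_0$. This gives

$$\|T\psi\|^2\lesssim\Lambda^{2\Delta+1}\|\psi\|_1^2+\Lambda^\Delta\|T\psi\|\|\psi\|_1 .$$

Hence $\|T\psi\|^2\lesssim\Lambda^{2\Delta+1}\|\psi\|_1^2$, and this extends to $\mathcal H_1$ by density. From (B1) and (B15) we also have $\langle D^4\rangle\le C\Lambda^{4\Delta-1}$.

By Chebyshev's inequality, the event $\overline{D^2}<\langle D^2\rangle/2$ has probability at most $C\Lambda/N$. On this event the error is at most $2\bar g$. Outside it,

$$|\hat g-g|\le\frac{|\overline{T-2gD^2}|}{\langle D^2\rangle}.$$

The sample mean in the numerator has expectation $2\langle D^2\rangle(g_\Lambda-g)$ and variance at most $C\Lambda^{2\Delta+1}/N$. Since $\langle D^2\rangle\ge c\Lambda^{2\Delta-1}$ and $s_c>1$,

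$$\mathbb E|\hat g-g|^2\le4|g_\Lambda-g|^2+C\Lambda^{s_c}/N .$$

Together with Eq. (11), this proves Result 4(a).

### 2. The bound for arbitrary measurements

We use the standard two-point method. Let $\psi$ be a ground state of $H$, for any admissible $g$, for instance $g=0$. With $H'$ as in Appendix C 2,

$$(H'-1)\psi=(E'-E-\varepsilon O_\lambda)\psi-\varepsilon(O-O_\lambda)\psi .$$

For $\lambda\ge2$, Eq. (C5) therefore gives

$$\|\mathbb 1(H'>\lambda)\psi\|\lesssim|\varepsilon|\left(\lambda^{-3/2}\lambda^\Delta+\lambda^{-1/2}\lambda^{\Delta-1}\right)=2|\varepsilon|\lambda^{-s_c/2}. \tag{D1}$$

Choose $\Lambda$ with $N^{1/s}\le\Lambda<2N^{1/s}$, and set $\varepsilon^2=c_0\Lambda^{s_c-s}$. Pick the sign of $\varepsilon$ so that $g+\varepsilon$ is admissible. Let $\psi'$ be the normalised vector $\mathbb 1(H'\le\Lambda)\psi$. From (D1), summed over octaves for the second bound,

$$|\langle\psi,\psi'\rangle|^2\ge1-\frac{Cc_0}{N},\qquad
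\langle\psi',H'^{\,s}\psi'\rangle\le\frac{2^s+Cc_0}{1-Cc_0}.$$

For small $c_0$ the moment is at most $2^{s+1}\le M$. Thus $(g,\psi)$ and $(g+\varepsilon,\psi')$ both belong to the class of Result 4.

For small $c_0$, the $N$-copy states also have squared overlap at least $3/4$, and hence trace distance at most $1/2$. By the Helstrom bound [18], the two error probabilities of any test then sum to at least $1/2$. For one of the two pairs, any estimator therefore errs by at least $|\varepsilon|/2$ with probability at least $1/4$. Its root-mean-square error is at least $|\varepsilon|/4\ge c\,r_N$. This proves Result 4(b).
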